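\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qv}{\mathrm{qv}}
\DeclareMathOperator{\cav}{cav}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{2mm}{-\fontdimen2\font}{\normalfont\itshape}}
\makeatother

\title[Concavification without Embedding]{Collective Sampling:\\ Concavification without Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I give a short proof of Zhou's characterization of Markov equilibria in collective sampling, for any number of players and any family of decisive coalitions. The original proof uses Skorokhod embedding to find every distribution of posteriors that a deviating player can induce. This step can be dropped. Deviations to intervals earn the chords of the player's net payoff, and a bound on the chords yields a straight line that bounds all other deviations. No continuity of payoffs or costs is needed. The ex ante reformulation of the game follows as a corollary.
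\end{abstract}

\maketitle

\section{Introduction}

A member of a group that gathers evidence controls the process only in part. At some beliefs her colleagues will stop without her, at others they will carry on whatever she says, and at the rest her vote decides. To confirm that her voting plan is optimal, one must compare it with every other plan, including those that depend on the whole history of the evidence.

Think of a panel that monitors a clinical trial. A skeptical member could block an early halt, wait for the data to swing back twice, and only then agree to stop. Must an analyst work out everything that such plans can achieve? Or is there a small set of plans that settles the matter?

\citet{zhou} models this problem as a stopping game driven by a public belief. The main theorem there says that a profile of sampling regions is an equilibrium exactly when every player's payoff attains a certain concave closure. It appears as Theorem~2 for two players and as Theorem~3 in general. Its proof describes all the distributions of posteriors that a player can induce. This takes the potential-theoretic embedding of \citet{chacon}, a version with a random starting point, and comparisons between the resulting stopping times (Lemmas~6--10 there). The game is then rewritten as a static problem with majorization constraints (Theorem~4), which is solved by concavification. A formula for expected costs (Lemma~3) is also needed, and the limiting argument in its proof is left to \citet{morris}.

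This paper proves the theorem without describing the feasible distributions. Fix a player and a current belief $p$. Let $g$ be her terminal payoff net of costs, and let $K$ be the set of beliefs at which the others allow the game to end. By sampling on an interval with endpoints $a<p<b$ in $K$, she obtains the height at $p$ of the chord of $g$ from $a$ to $b$. That height is at most $m$ if and only if
\[
\frac{g(b)-m}{b-p}\le\frac{m-g(a)}{p-a}.
\]
The left side involves only $b$ and the right side only $a$. So if the inequality holds for all pairs, a single slope $\lambda$ fits between the two sides, and $g$ lies below the line $m+\lambda(x-p)$. Beliefs are a martingale, so this line has expected value $m$ however the game is stopped. No plan can therefore beat a bound that holds for intervals and for stopping at once.

The complete proof consists of three short lemmas, none of which depends on another. Lemma~\ref{lem:cost} is the cost formula, proved for finite and infinite stopping times together. Lemma~\ref{lem:chord} is the slope argument above. Lemma~\ref{lem:dev} reads $K$ off the voting rule. From stochastic calculus I use only optional stopping and It\^o's formula for $C^2$ functions. The only stopping times I construct for a player are exit times from a single interval. Zhou's ex ante reformulation becomes a consequence of the argument (Corollary~\ref{cor:exante}).

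One point in the statement needs care. When sampling never ends, Zhou's model assigns a terminal payoff of zero, whereas Zhou's proof evaluates the terminal payoff at the limiting belief. The two conventions agree if, for instance, flow costs are bounded away from zero. I prove the theorem under the second convention, with no restriction of this kind. Proposition~\ref{prop:zero} covers the first: the same theorem holds once terminal payoffs are set to zero at endpoints that beliefs never reach. An example shows that this adjustment cannot be omitted.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:two} presents the two analytic lemmas and the two-player theorem, Section~\ref{sec:many} treats general rules, and Section~\ref{sec:end} closes with remarks. The whole proof of the general theorem is in Appendix~\ref{app:main}.

\subsection{Related Literature}

The theorem is Zhou's, and each tool below has a classical ancestor. The contribution is the shorter route.

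\paragraph{Collective Stopping.}
Stopping games with monotone voting rules go back to \citet{yasuda}, and \citet{chan} study sequential sampling by a committee. The model, the sets $C_i$ and $S_i$, the concave closures, and the observation in Lemma~\ref{lem:dev}(a) all come from \citet{zhou}. I know of no other proof of that paper's characterization, and I use none of its results.

\paragraph{Optimal Stopping and Concave Majorants.}
For one decision maker, it is well known that exit times from intervals suffice. \citet{dynkin} and \citet{dayanik} identify the value function as a least concave majorant. That route shows the value function to be concave by pasting nearly optimal stopping times with the strong Markov property. \citet*{henderson} reduce to intervals through a randomized embedding and a weak approximation, under a semicontinuity assumption. To apply either method here, one would still need Lemmas~\ref{lem:cost} and~\ref{lem:dev}, and would have to allow for forbidden stopping points and for a net payoff that may be discontinuous and unbounded below. Lemma~\ref{lem:chord} replaces all of this with one inequality at one belief. Bounding a reward by a harmonic function, here an affine one, is the idea of \citet{beibel} and \citet{christensen}. The choice of slope is the one-dimensional extension step in the Hahn--Banach theorem.

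\paragraph{Information Costs and Persuasion.}
The cost formula is due to \citet{morris}. I derive it from an expected occupation-time identity, passing from continuous to measurable integrands as in the usual proof of the occupation formula \citep[Chapter~VI]{revuz}. That two posteriors suffice for concavification with two states is familiar from the persuasion literature following \citet{kamenica}.

\section{The Collective Sampling Model}
\label{sec:model}

\subsection{Setup}

A finite set $N$ of players observes a public belief $p_t\in[0,1]$ about a binary state. At each instant every player votes to sample or to stop, and votes can be reversed. The \textbf{decisive coalitions} form a nonempty family $\cG$ of nonempty subsets of $N$, closed under taking supersets. The game ends at the infimum $\tau$ of the times at which all members of some decisive coalition vote to stop, or the state is known.\footnote{Ending the game when the state is known is Zhou's convention that the collective sampling region is $(0,1)$ when a veto player never stops. Under \eqref{eq:payoff}, waiting longer could only add costs.} Thus $\tau\le\zeta:=\inf\{t:p_t\in\{0,1\}\}$.

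Player $i$ has a terminal payoff $u_i$ and a flow cost $c_i\ge0$, both bounded and Lebesgue measurable on $[0,1]$. Her expected payoff from belief $p$ is\footnote{If $u_i$ is not Borel, only strategies and distributions for which its expectation is defined are considered. Every two-point distribution qualifies.}
\begin{equation}
\label{eq:payoff}
\E_p\Big[u_i(p_\tau)-\int_0^\tau c_i(p_s)\dd s\Big].
\end{equation}
On $\{\tau=\infty\}$, $p_\tau$ means $p_\infty:=\lim_t p_t$. Section~\ref{sec:end} treats the other convention.

\subsection{Preliminaries: Beliefs and Strategies}

Write $\Prob_p$ for the law under which $p_0=p$. The filtration $(\mathcal F_t)$ satisfies the usual conditions.

\begin{assumption}
\label{ass}
The belief is a continuous, time-homogeneous Markov martingale with $p_\infty\in\{0,1\}$ almost surely. Before $\zeta$, its quadratic variation satisfies $\mathrm{d}\langle p\rangle_t=\qv(p_t)\dd t$ for a measurable $\qv:(0,1)\to(0,\infty)$.
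\end{assumption}

This is Zhou's setting. There the existence of $\qv$ is deduced from absolute continuity of $\langle p\rangle$ (see Appendix~\ref{app:qv}), and its positivity is presupposed by formula \eqref{eq:phi} below. By optional stopping, $\E_p[p_\tau]=p$ for every stopping time $\tau\le\infty$.

A \textbf{strategy} is a progressively measurable process $\alpha_{i,t}\in\{0,1\}$, where $0$ is a vote to stop. A pure Markov strategy has the form $\alpha_{i,t}=\mathbf 1\{p_t\in\cO_i\}$ for an open \textbf{sampling region} $\cO_i\subset(0,1)$. A profile $\bm\cO=(\cO_i)_{i\in N}$ ends the game at the first exit from the \textbf{collective region}
\[
\cO:=\bigcap_{G\in\cG}\bigcup_{j\in G}\cO_j .
\]
The continuation game at belief $p$ is the game under $\Prob_p$. The profile is an \textbf{equilibrium} if, for every $i$ and $p$, the region $\cO_i$ maximizes \eqref{eq:payoff} against $\bm\cO_{-i}$ among all strategies, Markov or not.

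For an open set $A\subset(0,1)$, define
\[
\underline p(p;A):=\max\big([0,p]\setminus A\big),\qquad
\overline p(p;A):=\min\big([p,1]\setminus A\big),
\]
and let $I(p;A):=[\underline p(p;A),\overline p(p;A)]$. Under $\Prob_p$,
\begin{equation}
\label{eq:exit}
\text{the belief at the first exit from $A$ is an endpoint of $I(p;A)$.}
\end{equation}
This follows from continuity if the exit time is finite, and from $p_\infty\in I(p;A)\cap\{0,1\}$ otherwise.

\section{Unilateral and Unanimous Stopping}
\label{sec:two}

With two players, stopping is \textbf{unilateral} if either player is decisive alone, and \textbf{unanimous} if only the pair is decisive. I state the theorem for these rules first. The two lemmas that precede it apply to every rule.

\subsection{Costs and Chords}

Fix $z\in(0,1)$ and define the cost function and the \textbf{net payoff}
\begin{equation}
\label{eq:phi}
\phi_i(x):=\int_z^x\!\!\int_z^y\frac{2c_i(w)}{\qv(w)}\dd w\dd y\in[0,\infty],
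\qquad g_i:=u_i-\phi_i .
\end{equation}
The net payoff is bounded above. It may equal $-\infty$ at $0$ and $1$.

\begin{lemma}[Costs]
\label{lem:cost}
The function $\phi_i$ is finite on $(0,1)$. For every $p\in(0,1)$ and every stopping time $\tau\le\zeta$, finite or not,
\[
\E_p\int_0^\tau c_i(p_s)\dd s=\E_p[\phi_i(p_\tau)]-\phi_i(p).
\]
Hence the payoff \eqref{eq:payoff} equals $\phi_i(p)+\E_p[g_i(p_\tau)]$.
\end{lemma}

Say that $a,b$ \textbf{bracket} $p$ if $a<p<b$ or $a=b=p$. Exactly one distribution on $\{a,b\}$ then has mean $p$. The expectation of a function $g$ under it is the \textbf{chord}
\[
L_g(a,b;p):=\frac{b-p}{b-a}\,g(a)+\frac{p-a}{b-a}\,g(b),
\qquad L_g(p,p;p):=g(p).
\]
For $K\subset[0,1]$, the \textbf{concave closure} $\cav(g|K)(p)$ is the supremum of the expectation of $g$ over finitely supported distributions on $K$ with mean $p$. Equivalently, it is the upper boundary at $p$ of the convex hull of the graph of $g$ over $K$.

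\begin{lemma}[Chords]
\label{lem:chord}
Let $g:K\to[-\infty,\infty)$ be bounded above, and let
\[
m:=\sup\{L_g(a,b;p):a,b\in K\text{ bracket }p\}.
\]
If $X$ is a $K$-valued random variable with mean $p$ and $g(X)$ is measurable, then $\E[g(X)]\le m$. In particular, $\cav(g|K)(p)=m$.
\end{lemma}

\subsection{Equilibrium Characterization}

Given a collective region $\cO$, put
\begin{align*}
U_i(\cO;p)&:=L_{g_i}\big(\underline p(p;\cO),\overline p(p;\cO);p\big),\\
V_i^{IN}(p;\cO)&:=\cav\big(g_i\,\big|\,I(p;\cO)\big)(p),\\
V_i^{OUT}(p;\cO)&:=\cav\big(g_i\,\big|\,[0,1]\setminus\cO\big)(p).
\end{align*}
Inside $\cO$, $U_i$ is the chord across the component containing $p$. Outside $\cO$, it equals $g_i(p)$. These two cases give conditions (i) and (ii) of Zhou's statements.

\begin{theorem}[Zhou's Theorem 2]
\label{thm:two}
Under unilateral stopping, $\cO$ is the collective region of an equilibrium if and only if $U_i(\cO;p)=V_i^{IN}(p;\cO)$ for both players and all $p\in[0,1]$. Under unanimous stopping, the condition is $U_i(\cO;p)=V_i^{OUT}(p;\cO)$.
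\end{theorem}

The two rules differ only in the chords on offer. Under the first, a player may move the endpoints inward. Under the second, she may move them outward to beliefs at which her opponent stops.

\section{Many Players and General Stopping Rules}
\label{sec:many}

\subsection{Equilibrium Characterization under a General Rule}

Fix a player $i$ and the regions $\bm\cO_{-i}$. Define the open sets
\[
C_i:=\bigcap_{G\in\cG:\,i\notin G}\ \bigcup_{j\in G}\cO_j,
\qquad
S_i:=\bigcap_{G\in\cG}\ \bigcup_{j\in G\setminus\{i\}}\cO_j,
\]
where an empty intersection is $(0,1)$. Then $S_i\subset C_i\subset(0,1)$. Whatever $i$ does, sampling continues inside $S_i$ and ends outside $C_i$. Let
\[
K_i(p):=I(p;C_i)\setminus S_i,
\qquad
V_i^{\cG}(p;\bm\cO_{-i}):=\cav\big(g_i\,\big|\,K_i(p)\big)(p).
\]
Zhou sets the net payoff to $-\infty$ on $S_i$, which gives the same closure.

\begin{lemma}[Deviations]
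\label{lem:dev}
Let $p\in(0,1)$, and let the other players use $\bm\cO_{-i}$.
\begin{enumerate}
\item[(a)] Every strategy of player $i$ gives $p_\tau\in K_i(p)$ almost surely.
\item[(b)] If $a,b\in K_i(p)$ bracket $p$, then the sampling region $(a,b)$, which is empty when $a=b$, gives $p_\tau\in\{a,b\}$ almost surely.
\end{enumerate}
\end{lemma}

Part (a) lets Lemma~\ref{lem:chord} bound every deviation by the chords, and part (b) makes every chord available. Together they give the main theorem.

\begin{theorem}[Zhou's Theorem 3]
\label{thm:main}
A profile $\bm\cO$ with collective region $\cO$ is an equilibrium if and only if
\[
U_i(\cO;p)=V_i^{\cG}(p;\bm\cO_{-i})\qquad\text{for all }i\in N\text{ and }p\in[0,1].
\]
More precisely, for each $i$ and $p$, this equality holds if and only if $\cO_i$ is a best response at $p$.
\end{theorem}

\subsection{Recovering the Ex Ante Reformulation}

Fix $p$, and let $F_A$ be the distribution with mean $p$ on the endpoints of $I(p;A)$. Write $F\preceq H$ if $H$ is a mean-preserving spread of $F$, that is, if $\int\psi\dd F\le\int\psi\dd H$ for every continuous convex $\psi$.

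\begin{corollary}[Zhou's Theorems 1 and 4]
\label{cor:exante}
The region $\cO_i$ is a best response at $p$ if and only if $F_{\cO}$ solves
\[
\max_H\int g_i\dd H\quad\text{subject to}\quad F_{S_i}\preceq H\preceq F_{C_i},\quad H(S_i)=0 .
\]
\end{corollary}

Suppose both of two players use $\cO$. Under unilateral stopping the constraints reduce to $H\preceq F_{\cO}$. Under unanimous stopping they reduce to $F_{\cO}\preceq H$ and $H(\cO)=0$. These are the two problems in Zhou's Theorem~1.\footnote{Zhou's Theorem~4 requires support in $\overline{C_i}\setminus S_i$. For $p\in\overline{C_i}$ this gives the same feasible set. For other $p$ the game ends at once, and the requirement must be read as allowing the point mass at $p$.}

\section{Concluding Remarks}
\label{sec:end}

The proof shows that a player who has any profitable deviation has a profitable deviation to an interval. I close with two comments on its scope.

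\paragraph{Endless Sampling.}
Under the \textbf{zero convention}, $u_i(p_\tau)$ in \eqref{eq:payoff} is replaced by $u_i(p_\tau)\mathbf 1\{\tau<\infty\}$. Nothing changes if $\zeta$ is almost surely finite. Nothing changes if $\inf c_i>0$ either, since endless sampling then pays $-\infty$ under both conventions.

For the general case, call an endpoint $e\in\{0,1\}$ \textbf{unreachable} if, from every interior belief, it is almost surely not hit in finite time. Under the zero convention $u_i(e)$ is then never paid. Let $u_i^0$ equal $0$ at unreachable endpoints and $u_i$ elsewhere. The next result is the only one that uses the strong Markov property, which holds in Zhou's setting because the belief is taken to be a Feller process.

\begin{proposition}
\label{prop:zero}
For every $p\in(0,1)$ and every stopping time $\tau\le\zeta$,
\[
u_i(p_\tau)\mathbf 1\{\tau<\infty\}=u_i^0(p_\tau)\qquad\Prob_p\text{-almost surely.}
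\]
Hence, under the zero convention, Theorems~\ref{thm:two} and~\ref{thm:main} and Corollary~\ref{cor:exante} hold with $g_i=u_i^0-\phi_i$.
\end{proposition}

One cannot always keep $u_i$ in place of $u_i^0$. Take unanimous stopping, $c_i\equiv0$, $u_i\equiv-1$, and $\mathrm{d}p_t=p_t(1-p_t)\dd B_t$ for a Brownian motion $B$. Both endpoints are unreachable. With $g_i\equiv-1$, the profile in which both players always stop satisfies $U_i=V_i^{OUT}$. Yet under the zero convention either player gains by never stopping.

\paragraph{What Embedding Adds.}
Zhou's Lemmas~1, 2 and~10 assert that every distribution satisfying the ex ante constraints is induced by some strategy. I neither use nor reprove that assertion. It remains relevant for objectives that are nonlinear in the distribution of posteriors, where intervals need not suffice \citep{henderson}.

\appendix

\section{Proofs of the Main Results}

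\subsection{The General Theorem}
\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix $p\in(0,1)$ and $\tau\le\zeta$. For measurable $f\ge0$ on $[0,1]$, let $\Phi_f(x):=2\int_p^x\int_p^y f(w)\dd w\dd y\ge0$. I claim that
\begin{equation}
\label{eq:occ}
\E_p\int_0^\tau f(p_s)\dd\langle p\rangle_s=\E_p[\Phi_f(p_\tau)].
\end{equation}
If $f$ is continuous, It\^o's formula gives
\[
\Phi_f(p_t)-\int_0^t f(p_s)\dd\langle p\rangle_s=\int_0^t\Phi_f'(p_s)\dd p_s .
\]
The right side integrates a bounded process against a bounded martingale, so it is an $L^2$-bounded martingale. It therefore has mean zero at any $\tau\le\infty$, which is \eqref{eq:occ}.

By Tonelli's theorem, each side of \eqref{eq:occ} is the integral of $f$ against a Borel measure on $[0,1]$. The two measures are finite (take $f=1$) and agree on continuous functions, so they are equal. The right side shows that this measure vanishes on Lebesgue null sets. Hence \eqref{eq:occ} holds for all Lebesgue measurable $f\ge0$.

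Now take $f=c_i/\qv$ on $(0,1)$, so that the left side of \eqref{eq:occ} is the expected cost. To see that $f$ is locally integrable, choose $t$ such that $p_{t\wedge\zeta}$ is not constant. This is possible because $p_\zeta\in\{0,1\}$. Having mean $p$, that belief falls on each side of $p$ with positive probability, while \eqref{eq:occ} gives $\E_p[\Phi_f(p_{t\wedge\zeta})]\le t\sup c_i$. So $\Phi_f$ is finite somewhere on each side of $p$, and $f$ is integrable near $p$.

As $p$ was arbitrary, $\phi_i$ is finite and $C^1$ on $(0,1)$, and
\[
\Phi_f(x)=\phi_i(x)-\phi_i(p)-\phi_i'(p)(x-p)\qquad\text{for }x\in[0,1].
\]
Substitute this into \eqref{eq:occ} and use $\E_p[p_\tau]=p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
The bound is clear if $X=p$ almost surely or if $\E[g(X)]=-\infty$. Otherwise $X$ lies almost surely in $D:=\{x\in K:g(x)>-\infty\}$, and $D$ has points on both sides of $p$. In particular $m$ is finite. For $a<p<b$ in $D$, the inequality $L_g(a,b;p)\le m$ reads
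\[
\frac{g(b)-m}{b-p}\le\frac{m-g(a)}{p-a}.
\]
Let $\lambda$ be the supremum of the left side over $b$. It is finite, and it is at most the right side for every $a$. Also $g(p)\le m$ if $p\in D$. Therefore
\[
g(x)\le m+\lambda(x-p)\qquad\text{for all }x\in D,
\]
and taking expectations gives $\E[g(X)]\le m$. Applying this to finitely supported $X$ gives $\cav(g|K)(p)\le m$. The reverse inequality holds because each chord comes from such an $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
A belief is outside $C_i$ exactly when it is $0$ or $1$, or some decisive coalition without $i$ stops there. It is outside $S_i$ exactly when all members other than $i$ of some decisive coalition stop there. Hence
\[
\tau=\inf\big\{t:\ p_t\notin C_i,\ \text{ or }\ (p_t\notin S_i\text{ and }\alpha_{i,t}=0)\big\}.
\]

(a) The game ends no later than the first exit from $C_i$, so $p_\tau\in I(p;C_i)$. Since $S_i\subset C_i$, every time in the displayed set has $p_t\notin S_i$. As $S_i$ is open and paths are continuous, $p_\tau\notin S_i$ when $\tau<\infty$. When $\tau=\infty$, $p_\tau\in\{0,1\}$ is again outside $S_i$.

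(b) Here $(a,b)\subset C_i$ and $a,b\notin S_i$. So $\tau$ is the first exit time from $(a,b)$, and \eqref{eq:exit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $p\in\{0,1\}$ the game is over, and both sides equal $g_i(p)$. Let $p\in(0,1)$. By Lemma~\ref{lem:cost}, player $i$ ranks her strategies by $\E_p[g_i(p_\tau)]$, and all of them have $\E_p[p_\tau]=p$.

By Lemmas~\ref{lem:dev}(a) and~\ref{lem:chord}, no strategy yields more than the supremum of the chords with endpoints in $K_i(p)$, and that supremum is $V_i^{\cG}(p;\bm\cO_{-i})$. By Lemma~\ref{lem:dev}(b), each such chord is the yield of some strategy. So the supremum over all strategies is $V_i^{\cG}(p;\bm\cO_{-i})$. By \eqref{eq:exit}, the region $\cO_i$ yields $U_i(\cO;p)$. It is therefore a best response at $p$ exactly when these two values are equal.
\end{proof}

\subsection{Two Players and the Ex Ante Problem}

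\begin{proof}[Proof of Theorem~\ref{thm:two}]
All the closures equal $g_i(p)$ at $p\in\{0,1\}$, so let $p\in(0,1)$. Under unilateral stopping, $\cO=\cO_1\cap\cO_2$ and $K_i(p)=I(p;\cO_{-i})$. Under unanimous stopping, $\cO=\cO_1\cup\cO_2$ and $K_i(p)=[0,1]\setminus\cO_{-i}$. By Theorem~\ref{thm:main}, the stated conditions say that $(\cO,\cO)$ is an equilibrium.

If $(\cO_1,\cO_2)$ is any equilibrium with collective region $\cO$, passing to $(\cO,\cO)$ preserves $U_i$ and can only shrink $K_i(p)$. So $(\cO,\cO)$ is an equilibrium too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exante}]
I first show that the feasible distributions are those on $K_i(p)$ with mean $p$. If $H\preceq F_{C_i}$, then $H$ has mean $p$, and taking $\psi$ to be the distance to $I(p;C_i)$ shows that $H$ is carried by that interval. So a feasible $H$ is carried by $K_i(p)$.

Conversely, let $H$ be carried by $K_i(p)$ with mean $p$, and let $\psi$ be continuous and convex. On $I(p;C_i)$, $\psi$ lies below its chord across that interval, so $H\preceq F_{C_i}$. If $p\in S_i$, then $H$ gives no mass to the interior of $I(p;S_i)$. Off that interior, $\psi$ lies above the line extending its chord across $I(p;S_i)$, so $F_{S_i}\preceq H$. If $p\notin S_i$, this last relation is Jensen's inequality.

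By Lemma~\ref{lem:chord}, the problem thus has value $V_i^{\cG}(p;\bm\cO_{-i})$. The distribution $F_{\cO}$ is feasible, since $S_i\subset\cO\subset C_i$, and it yields $U_i(\cO;p)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Supplementary Appendix}

This appendix matches the conventions of Section~\ref{sec:model} with those of \citet{zhou}.

\subsection{The Rate of Quadratic Variation}
\label{app:qv}

Suppose that $\langle p\rangle$ is absolutely continuous. Then $D_t:=\liminf_n n(\langle p\rangle_{t+1/n}-\langle p\rangle_t)$ is a version of its density. It is a function of the path from time $t$ on, and it is $\mathcal F_t$-measurable because the filtration is right-continuous. The Markov property gives
\[
e^{-D_t}=\E_p[e^{-D_t}\mid\mathcal F_t]=\E_{p_t}[e^{-D_0}]\qquad\text{almost surely.}
\]
Put $\qv(x):=-\log\E_x[e^{-D_0}]$. By Fubini's theorem, $\mathrm{d}\langle p\rangle_t=\qv(p_t)\dd t$. The density is finite at almost every time, so any infinite values of $\qv$ may be replaced by $1$.

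\subsection{Endless Sampling}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $h(p):=\Prob_p(\zeta<\infty,\ p_\zeta=1)$. For $0<p<b<1$, a path from $p$ to $1$ must pass through $b$. By \eqref{eq:exit} with $A=(0,b)$ and optional stopping, $b$ is hit with probability $p/b$. The strong Markov property gives $h(p)=(p/b)h(b)$, so $h(p)=\kappa p$ on $(0,1)$ for a constant $\kappa$. By the Markov property at time $t$,
\[
\Prob_p(t<\zeta<\infty,\ p_\zeta=1)=\kappa\,\E_p\big[p_t\mathbf 1\{\zeta>t\}\big].
\]
Letting $t\to\infty$ gives $0=\kappa\,\Prob_p(\zeta=\infty,\ p_\infty=1)$. So either $1$ is unreachable or this event is null. The same argument applies to the endpoint $0$.

Consequently, on $\{\tau=\infty\}\subset\{\zeta=\infty\}$, the belief $p_\tau$ is almost surely an unreachable endpoint, and $u_i^0(p_\tau)=0$. On $\{\tau<\infty\}$ it is almost surely not one, and $u_i^0(p_\tau)=u_i(p_\tau)$. From any interior belief, the payoff under the zero convention is therefore \eqref{eq:payoff} with terminal payoff $u_i^0$.
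\end{proof}

\end{document}
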